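\documentclass[11pt]{amsart}
\usepackage{amssymb,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\rot}{rot}

\title{Lagrangian zigzags from smooth band moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sabloff, Vela-Vick, Wong, and Wu showed that smoothly concordant Legendrian knots with equal rotation numbers are disconnected Lagrangian zigzag concordant, and that Legendrian links whose components have rotation number zero have a common upper bound under Maslov-$0$ Lagrangian cobordism. We give short proofs of both theorems from one construction, which realizes a smooth band move by a zigzag depending on a free integer. We apply it first to a concordance and then to a Seifert surface.
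\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context and aims}

Lagrangian cobordisms between Legendrian links in $(\R^3,dz-y\,dx)$ cannot in general be reversed. Sabloff, Vela-Vick, Wong, and Wu \cite{SVWW} restore symmetry by studying zigzags
\begin{equation}\label{eq:zz}
\Lambda=\Lambda_0\longrightarrow\Lambda_{+,1}\longleftarrow\Lambda_1
\longrightarrow\cdots\longrightarrow\Lambda_{+,n}\longleftarrow\Lambda_n=\Lambda'
\end{equation}
of exact oriented Lagrangian cobordisms. Two knots are \textbf{disconnected Lagrangian zigzag concordant} if there is such a zigzag whose cobordisms, which need not be connected, glue to an annulus. A zigzag with $n=1$ is a \textbf{cospan}.

The aim of this note is to simplify the proofs of the two principal existence theorems of \cite{SVWW}: its opening theorem, on concordance, and its theorem on Maslov-$0$ cospans. We do not revisit the other results of that paper. All links are oriented, and numbered references to \cite{SVWW} are to the arXiv version.

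\subsection{Results}

The first theorem compares zigzags with smooth concordance.

\begin{theorem}[{\cite[Theorem 1.1]{SVWW}}]\label{thm:conc}
Two Legendrian knots are disconnected Lagrangian zigzag concordant exactly when they are smoothly concordant and have the same rotation number.
\end{theorem}

The condition on rotation numbers is absent from the statement in \cite{SVWW} but is assumed in its proof. It cannot be dropped: by the theorem, no such zigzag joins a knot to its single stabilization.

The second theorem underlies the applications to Legendrian contact homology in \cite{SVWW}.

\begin{theorem}[{cf.\ \cite[Theorem 1.6]{SVWW}}]\label{thm:maslov}
Suppose that every component of the Legendrian links $\Lambda$ and $\Lambda'$ has rotation number $0$. Then each of them admits a connected, decomposable, Maslov-$0$ Lagrangian cobordism to one and the same Legendrian knot $\Lambda_+$.
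\end{theorem}

Both proofs rest on Lemma~\ref{lem:band}. To perform a band move, we insert $k$ zigzags and $k$ opposite zigzags in a strand, and pinch between the two groups. One choice of $k$ distributes the rotation number as we wish. Another makes the pinch respect the Maslov potential.

\subsection{Relation to earlier work}

Our proof of Theorem~\ref{thm:conc} keeps three ingredients of the original: a Morse decomposition, the Fuchs--Tabachnikov theorem, and the cancellation of a double stabilization. Lemmas~\ref{lem:cancel} and~\ref{lem:isotopy}, which we reprove, are from \cite[Section 2.2]{SVWW}, with potentials added. The original proof then constructs a path in the concordance by an innermost-arc argument, and carries a compatibility condition along that path through a four-case induction. Here the path is replaced by a formula for the rotation numbers, and only a birth and a splitting band remain to be treated.

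The original proof of Theorem~\ref{thm:maslov} first builds a common lower bound. It develops Maslov potentials on Legendrian handle graphs, checks them against six Reidemeister moves, adapts separate procedures from \cite{SVW} for negative crossings, positive crossings, and extra components, and appeals to the classification of Legendrian unknots. We need none of these steps. Lemma~\ref{lem:band} gives a zigzag to the empty link, and we then reorder its moves two at a time.

Stabilizing a link to make room for a Lagrangian handle is an established technique \cite{BTY,Lin}, and stabilizations are used to correct the grading of a pinch in \cite[Section 4.3]{SVWW}. After stabilization, Etnyre and Leverson \cite{EL} make ribbon cobordisms Lagrangian, and Dimitroglou Rizell \cite{DR24} does the same for totally real concordances. These stronger results offer other routes to Theorem~\ref{thm:conc}, but we use neither. The idea of finding an upper bound by attaching two sets of handles at once comes from \cite{SVW}, which was motivated by Lazarev \cite{Laz}. Lemma~\ref{lem:sort} recasts it as the familiar diamond argument from rewriting theory.

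\subsection{Organization}

We assume the basic facts about fronts and stabilization found in \cite{Etn}. Section~\ref{sec:chains} fixes notation and states the results that we quote. Section~\ref{sec:smooth} proves the band lemma and Theorem~\ref{thm:conc}, and Section~\ref{sec:maslov} proves Theorem~\ref{thm:maslov}.

\section{Chains of elementary cobordisms}\label{sec:chains}

In this section, we recall the moves from which all of our zigzags are built.

\subsection{Fronts and potentials}

We read a piece of a front from left to right and number its strands from the top. The letter $\ell_i$ denotes a left cusp that creates strands $i$ and $i+1$, and $r_i$ denotes a right cusp that joins them. Thus $\ell_ir_i$ is an \textbf{eye}, the standard front of the maximal unknot. The two stabilizations of a strand are
\[
Z=\ell_2r_1 \qquad\text{and}\qquad \bar Z=\ell_1r_2 .
\]
They change the rotation number by $\pm1$, with opposite signs. For $k\geq0$, we write $Z^{-k}=\bar Z^{k}$.

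A \textbf{potential} assigns an integer to each arc between consecutive cusps. The integer is even exactly when the arc is oriented to the right, and at each cusp the upper arc has potential one more than the lower. A link with a potential is \textbf{graded}. A potential exists if and only if every component has rotation number $0$, and Legendrian isotopies carry potentials along. From left to right, $Z^k$ lowers the potential by $2k$.

\subsection{Births, saddles, and chains}

A \textbf{birth} adds a small eye away from the link. A \textbf{saddle} replaces a pair of facing cusps $r_i\ell_i$ by two parallel strands, respecting orientations. Its reverse is a \textbf{pinch}.

More generally, the two cusps of a saddle may be joined by the Legendrian lift $\gamma$ of any graph $z=g(x)$, provided that the interior of $\gamma$ misses the link. The new strands then run just above and below $\gamma$. We also call the images of these moves under contact isotopies births and saddles.

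A move is \textbf{graded} if the links before and after it have potentials that agree away from the move. For a saddle between facing cusps, this says that the cusps carry the same potentials. For a pinch, it says that the upper strand has potential one more than the lower.

\begin{proposition}[\cite{BST,DR16,EHK}]\label{prop:moves}
Each Legendrian isotopy, birth, or saddle is realized by an exact oriented Lagrangian cobordism diffeomorphic to the trace of the move, and these cobordisms may be concatenated. A saddle can be performed in an arbitrarily small neighborhood of its arc $\gamma$, and the result is independent of that neighborhood up to Legendrian isotopy.
\end{proposition}

Such concatenations are called \textbf{decomposable}. If all the moves are graded, the cobordism has Maslov class zero. Indeed, the front of its Legendrian lift is swept out by the movie of fronts, and the potentials of the frames force the signed number of cusp edges along any loop to vanish.

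A \textbf{chain} is a finite sequence of isotopies, births, and saddles, each taken forward or backward. Its \textbf{surface} is obtained by gluing their traces. A chain is \textbf{graded} if its links have potentials for which all its moves are graded. It is a \textbf{product chain} if its surface is a union of annuli, each running from one end to the other. Chains can be reversed, and inserting trivial cylinders turns any chain into a zigzag \eqref{eq:zz}.

The other result that we quote is the following.

\begin{theorem}[{Fuchs--Tabachnikov \cite[Theorem 4.4]{FT}}]\label{thm:FT}
Smoothly isotopic Legendrian links become Legendrian isotopic, with the same correspondence of components, after finitely many stabilizations of each.
\end{theorem}

This is usually stated for knots. Its proof uses local moves of diagrams and applies equally to links, which is also the form used in \cite{SVWW}.

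\section{Comparison to smooth cobordism}\label{sec:smooth}

In this section, we realize smooth isotopies and band moves by chains, and deduce Theorem~\ref{thm:conc}.

\subsection{Isotopies and bands}

\begin{lemma}\label{lem:cancel}
Inserting $Z\bar Z$ or $\bar ZZ$ in a strand is realized by a product chain. The chain is graded if the link is.
\end{lemma}

\begin{proof}
Write $1$ for the plain strand. We have
\[
Z\bar Z=\ell_2\,(r_1\ell_1)\,r_2
\xrightarrow{\ \text{saddle}\ }\ell_2r_2
\xleftarrow{\ \text{birth}\ }1,
\]
as in Figure~\ref{fig:cancel}. The surface is a pair of pants with one boundary circle capped off, together with annuli on the other components. If the strand has potential $a$, then both middle cusps have potentials $(a,a-1)$, so the saddle is graded. For $\bar ZZ$, reflect the picture from top to bottom.
\end{proof}

\begin{figure}[ht]
\begin{tikzpicture}[scale=.9]
\draw (0,1) to[out=0,in=180] (1.3,.7) to[out=180,in=0] (.4,.2)
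  to[out=0,in=180] (1.6,-.1) to[out=0,in=180] (2.8,.2)
  to[out=180,in=0] (1.9,.7) to[out=0,in=180] (3.2,1);
\draw[dotted,thick] (1.3,.7)--(1.9,.7);
\node at (3.9,.5) {$\longrightarrow$};
\draw (4.6,1)--(7.8,1);
\draw (5,.2) to[out=0,in=180] (6.2,.55) to[out=0,in=180] (7.4,.2)
  to[out=180,in=0] (6.2,-.1) to[out=180,in=0] (5,.2);
\node at (8.5,.5) {$\longleftarrow$};
\draw (9.2,1)--(11.6,1);
\end{tikzpicture}
\caption{A saddle and a reversed birth cancel $Z\bar Z$.}\label{fig:cancel}
\end{figure}

\begin{lemma}\label{lem:isotopy}
Suppose that $\Lambda$ and $\Lambda'$ are smoothly isotopic and that corresponding components have equal rotation numbers. Then a product chain joins each component of $\Lambda$ to the corresponding component of $\Lambda'$. If $\Lambda$ is graded, the chain is graded for some potential on $\Lambda'$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:FT}. Stabilize both links further, so that each component of $\Lambda$ has received equally many stabilizations of each sign. Since the rotation numbers agree, the same then holds for $\Lambda'$. So we can pass from $\Lambda$ to $\Lambda'$ by inserting copies of $Z\bar Z$, performing a Legendrian isotopy, and deleting copies of $Z\bar Z$. Each step is a product chain and carries a potential along, by Lemma~\ref{lem:cancel}.
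\end{proof}

\begin{lemma}\label{lem:band}
Let the smooth link $K$ be obtained from a Legendrian link $\Lambda$ by an oriented band move. For each $k\in\Z$, there is a chain from $\Lambda$ to a Legendrian representative of $K$, with surface the trace of the band move, such that the following hold.
\begin{enumerate}
\item If the band splits a component $c$ into $c'$ and $c''$, then $\rot(c')+\rot(c'')=\rot(c)$, and $\rot(c')$ takes every integer value as $k$ varies. The other components keep their rotation numbers.
\item If $\Lambda$ is graded, then the chain is graded for some $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Shrink the band by a smooth isotopy. We obtain a diagram in which it is a flat rectangle between two horizontal strands, in a disk that meets nothing else. These strands are oppositely oriented. Convert the rest of the diagram to a front in the usual way, and stabilize outside the disk until each component has its original rotation number. Lemma~\ref{lem:isotopy} joins $\Lambda$ to this front by a product chain.

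Use Lemma~\ref{lem:cancel} to insert $Z^kZ^{-k}$ in the upper strand. Then pinch the segment between $Z^k$ and $Z^{-k}$ with the lower strand. Smoothly, this is the given band move.

For (1), the pinch creates one upward and one downward cusp, so it preserves the total rotation number. The blocks $Z^k$ and $Z^{-k}$ end up on different components, so $\rot(c')$ is a constant plus or minus $k$.

For (2), let $a$ and $b$ be the potentials of the upper and lower strands before the insertion. Their orientations make $a-b$ odd. The pinched segment has potential $a-2k$, so the pinch is graded for $k=(a-b-1)/2$.
\end{proof}

\subsection{Concordances}

\begin{proof}[Proof of Theorem~\ref{thm:conc}]
Given a disconnected zigzag concordance, stack its pieces, reflecting the backward ones, to obtain a smooth concordance. Each piece preserves the total rotation number \cite{Cha}, since its ends are homologous and the Maslov class evaluates to twice that number on each.

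Conversely, let $F$ be a smooth concordance between knots $\Lambda$ and $\Lambda'$ of rotation number $\rho$. Put $F$ in Morse position. We obtain level links $\Lambda=K_0,K_1,\dots,K_n=\Lambda'$, each differing from the next, up to isotopy, by a birth, a death, or an oriented band move. Identify $H_1(F)$ with $\Z$ so that $[\Lambda]=[\Lambda']=1$. Call a Legendrian representative of $K_i$ \textbf{balanced} if
\[
\rot(c)=\rho\,[c]\qquad\text{for every component } c .
\]
Balanced representatives exist by stabilization, and $\Lambda$ and $\Lambda'$ are balanced. By Lemma~\ref{lem:isotopy}, any two balanced representatives of $K_i$ are joined by a product chain.

It therefore suffices to realize each move by a chain between some pair of balanced representatives. As chains are reversible, we need only treat births and bands that split a component. A newborn circle has $[c]=0$, so we add an eye. A splitting band has $[c]=[c']+[c'']$, so we apply Lemma~\ref{lem:band}(1) with $\rot(c')=\rho\,[c']$.

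The resulting chain from $\Lambda$ to $\Lambda'$ has its surface glued from the same pieces as $F$, in the same pattern. That surface is therefore an annulus.
\end{proof}

\section{Maslov-\texorpdfstring{$0$}{0} cospans}\label{sec:maslov}

In this section, we show that every chain can be rearranged into a cospan, and deduce Theorem~\ref{thm:maslov}.

\subsection{Reordering a chain}

\begin{lemma}\label{lem:sort}
If a graded chain joins $\Lambda$ to $\Lambda'$, then there is a graded link that can be reached from each of them by graded isotopies, births, and saddles, all taken forward.
\end{lemma}

\begin{proof}
Legendrian isotopies extend to contact isotopies, so we may work with graded links up to isotopy and write an arrow for a birth or a saddle. It suffices to replace any two consecutive moves
\[
A_1\longleftarrow A\longrightarrow A_2
\qquad\text{by}\qquad
A_1\longrightarrow A_{12}\longleftarrow A_2 .
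\]
Indeed, each replacement lowers the number of pairs consisting of a backward move and a later forward move. The process thus ends with all forward moves first.

We claim that the two moves on $A$ can be given disjoint supports. A birth can be placed far away, so suppose that both moves are saddles, along arcs $\gamma_1$ and $\gamma_2$. The flow of a contact Hamiltonian that vanishes on $A$ preserves $A$ and its potential. Moving $\gamma_2$ by such a flow therefore changes $A_2$ only by an isotopy. These flows can slide a point of $A$ along $A$, and can move a point off $A$ in any direction. First slide the endpoints of $\gamma_2$ off those of $\gamma_1$. The remaining intersections lie away from $A$, and a generic small perturbation removes them, since the $\gamma_i$ are arcs in a $3$-manifold. By Proposition~\ref{prop:moves}, the saddles can now be performed in disjoint neighborhoods, which proves the claim.

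Let $A_{12}$ be the result of performing both moves. Neither move changes the link or its potential near the support of the other. Hence $A_{12}$ is obtained from each of $A_1$ and $A_2$ by one graded move.
\end{proof}

\subsection{The common upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:maslov}]
Choose potentials on $\Lambda$ and $\Lambda'$. Smoothing the crossings of a diagram, as in Seifert's algorithm, turns $\Lambda$ into an unlink by oriented band moves. By Lemma~\ref{lem:band}(2), a graded chain joins $\Lambda$ to a Legendrian unlink. This unlink is graded, so its components have rotation number $0$. Lemma~\ref{lem:isotopy} extends the chain to a split union of eyes, and reversed births extend it to the empty link.

The same holds for $\Lambda'$, so a graded chain joins $\Lambda$ to $\Lambda'$. Lemma~\ref{lem:sort} then gives decomposable Maslov-$0$ cobordisms from $\Lambda$ and $\Lambda'$ to a common graded link $\Lambda_+$.

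It remains to make $\Lambda_+$ a knot. If it is not one, choose points $p$ and $q$ on different components with $x(p)<x(q)$. A Reidemeister I move on a strand of potential $a$ creates a left and a right cusp, with potentials $(a+1,a)$ or $(a,a-1)$ as we choose. By repeating such moves, create a right cusp near $p$ and a left cusp near $q$, both with potentials $(1,0)$. Join their tips by a graph that is tangent to the cusps and otherwise transverse to the front. The saddle along its lift is graded and merges the two components. Append these moves to both cobordisms, and repeat until $\Lambda_+$ is a knot.

Every component of a decomposable cobordism reaches the positive end, so both cobordisms are now connected.
\end{proof}

\begin{remark}
The proof works for any potentials on $\Lambda$ and $\Lambda'$, and it produces graded cobordisms. By induction, Theorem~\ref{thm:maslov} therefore holds for any finite family of links. This is the form needed for the geography theorem \cite[Theorem 1.7]{SVWW}.
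\end{remark}

\begin{remark}
The proof of Lemma~\ref{lem:sort} also applies to ungraded chains. It only exchanges moves with disjoint supports, so it does not change the surface of the chain. Hence the zigzag in Theorem~\ref{thm:conc} can always be taken to be a single cospan.
\end{remark}

\begin{thebibliography}{SVWW26}

\bibitem[BST15]{BST}
F.~Bourgeois, J.~M. Sabloff, and L.~Traynor, \emph{Lagrangian cobordisms via generating families: construction and geography}, Algebr. Geom. Topol. \textbf{15} (2015), 2439--2477.

\bibitem[BTY13]{BTY}
B.~Boranda, L.~Traynor, and S.~Yan, \emph{The surgery unknotting number of Legendrian links}, Involve \textbf{6} (2013), 273--299.

\bibitem[Cha10]{Cha}
B.~Chantraine, \emph{Lagrangian concordance of Legendrian knots}, Algebr. Geom. Topol. \textbf{10} (2010), 63--85.

\bibitem[Dim16]{DR16}
G.~Dimitroglou Rizell, \emph{Legendrian ambient surgery and Legendrian contact homology}, J. Symplectic Geom. \textbf{14} (2016), 811--901.

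\bibitem[Dim24]{DR24}
G.~Dimitroglou Rizell, \emph{Lagrangian approximation of totally real concordances}, arXiv:2408.16614.

\bibitem[EHK16]{EHK}
T.~Ekholm, K.~Honda, and T.~K\'alm\'an, \emph{Legendrian knots and exact Lagrangian cobordisms}, J. Eur. Math. Soc. \textbf{18} (2016), 2627--2689.

\bibitem[EL24]{EL}
J.~B. Etnyre and C.~Leverson, \emph{Lagrangian realizations of ribbon cobordisms}, arXiv:2410.06305.

\bibitem[Etn05]{Etn}
J.~B. Etnyre, \emph{Legendrian and transversal knots}, Handbook of knot theory, Elsevier, Amsterdam, 2005, pp.~105--185.

\bibitem[FT97]{FT}
D.~Fuchs and S.~Tabachnikov, \emph{Invariants of Legendrian and transverse knots in the standard contact space}, Topology \textbf{36} (1997), 1025--1053.

\bibitem[Laz20]{Laz}
O.~Lazarev, \emph{Maximal contact and symplectic structures}, J. Topol. \textbf{13} (2020), 1058--1083.

\bibitem[Lin16]{Lin}
F.~Lin, \emph{Exact Lagrangian caps of Legendrian knots}, J. Symplectic Geom. \textbf{14} (2016); arXiv:1309.5101.

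\bibitem[SVW21]{SVW}
J.~M. Sabloff, D.~S. Vela-Vick, and C.-M.~M. Wong, \emph{Upper bounds for the Lagrangian cobordism relation on Legendrian links}, arXiv:2105.02390.

\bibitem[SVWW26]{SVWW}
J.~M. Sabloff, D.~S. Vela-Vick, C.-M.~M. Wong, and A.~Wu, \emph{Lagrangian zigzag cobordisms}, J. Topol. Anal. (2026), doi:10.1142/S1793525326500275; arXiv:2308.02057.

\end{thebibliography}

\end{document}
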